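\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[shortlabels]{enumitem}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ques}[theo]{Question}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\par\smallskip\noindent{\em Proof.}\space}{\hfill$\diamond$\par\smallskip}

\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\F{{\mathbb F}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cL{{\mathcal L}}
\def\cS{{\mathcal S}}
\def\cW{{\mathcal W}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\crk}{cr}
\DeclareMathOperator{\lab}{lab}
\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\bd}{bd}

\begin{document}
\title{Rank and degree of symbolic factors of minimal $\cS$-adic subshifts}
\author{Claude}
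\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi\colon X\to Y$ be a factor map between aperiodic minimal subshifts of finite topological ranks $K$ and $r$. Espinoza proved that $r\leq K$. First, we show that $r\leq 2K/3$ unless $\pi$ is almost one-to-one. Second, we show that $K\geq r+(k-1)\lceil r/2\rceil$ when $\pi$ is $k$-to-1, which covers all distal and all open factor maps. The first bound is optimal for every $r$, and the second for every $r$ and $k$. Finally, we prove that no bound of the second type holds for general factor maps: for every $k\geq2$ and $\varepsilon>0$ there is an almost $k$-to-1 map with $K\leq(2+\varepsilon)r$.
\end{abstract}

\maketitle

\section{Introduction}

Herman, Putnam and Skau \cite{HPS} showed that every minimal homeomorphism of a Cantor set is conjugate to the Vershik map of an ordered Bratteli diagram. The least $K$ for which the diagram can be chosen with at most $K$ vertices on each level is the \emph{topological rank} of the system, which we denote by $\rk$. The systems of rank one are the odometers, and those of finite rank at least two are subshifts \cite{DM}. The latter include all aperiodic minimal subshifts of non-superlinear complexity \cite{DDMP}.

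Donoso, Durand, Maass and Petite \cite{DDMP} described the subshifts of finite topological rank in $\cS$-adic terms and asked whether this class is closed under symbolic factors. Espinoza \cite{Esp} and Golestani and Hosseini \cite{GH} showed that it is; see \cite{GL} for the analogous statement about symbolic rank. To our knowledge, the best quantitative result is the following.

\begin{theo}[\cite{Esp}, Corollary 4.8 and Theorem 1.6]\label{theo:esp}
Let $\pi\colon(X,T)\to(Y,T)$ be a factor map between aperiodic minimal subshifts, with $\rk(X)=K<\infty$. Then $\rk(Y)\leq K$. Moreover, there is $k\leq K$ such that $\#\pi^{-1}(y)=k$ for all $y$ in a residual subset of $Y$.
\end{theo}

We call $k$ the \emph{degree} of $\pi$ and say that $\pi$ is \emph{almost $k$-to-1}. The bound $\rk(Y)\leq K$ is attained by conjugacies, but it does not take the degree into account. By comparison, a connected $k$-sheeted covering of a bouquet of $r$ circles has a fundamental group of rank $k(r-1)+1$, and the same count appears for maximal bifix codes in Sturmian sets \cite{BDPRR}. This suggests:

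\begin{ques}\label{ques:main}
How large must $\rk(X)$ be, given $\rk(Y)$ and the degree of $\pi$? In particular, must $\rk(X)/\rk(Y)$ tend to infinity with the degree?
\end{ques}

Our first result says that the rank drops by at least a third as soon as the degree is not one.

\begin{theo}\label{theo:general}
Let $\pi\colon(X,T)\to(Y,T)$ be a factor map between aperiodic minimal subshifts, with $\rk(X)=K<\infty$ and $\rk(Y)=r$. If $\pi$ is not almost 1-to-1, then
\[
K\geq r+\lceil r/2\rceil,\qquad\text{that is,}\qquad r\leq 2K/3.
\]
\end{theo}

We say that $\pi$ is \emph{$k$-to-1} if all its fibers have $k$ points. Distal and open factor maps of degree $k$ have this property. For such maps the ratio of the ranks does grow with the degree.

\begin{theo}\label{theo:open}
Let $\pi\colon(X,T)\to(Y,T)$ be a $k$-to-1 factor map between aperiodic minimal subshifts, with $\rk(X)=K<\infty$ and $\rk(Y)=r$. Then
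\[
K\geq r+(k-1)\lceil r/2\rceil .
\]
In particular, $r\leq 2K/(k+1)$ and $k\leq K-1$.
\end{theo}

\begin{cor}\label{cor:powers}
Let $(Y,T)$ be an aperiodic minimal subshift of finite topological rank $r$. If $(Y,T^k)$ is minimal, then its topological rank is at least $r+(k-1)\lceil r/2\rceil$.
\end{cor}

None of these inequalities can be improved.

\begin{theo}\label{theo:sharp}
For all $r\geq2$ and $k\geq1$ there is a $k$-to-1 factor map $X\to Y$ between aperiodic minimal subshifts with $\rk(Y)=r$ and $\rk(X)=\rk(Y,T^k)=r+(k-1)\lceil r/2\rceil$.
\end{theo}

Thus the inequality $K-1\geq k(r-1)$ suggested by coverings is false whenever $r\geq4$ and $k\geq2$. One might still expect Theorem \ref{theo:open} to hold for all maps of degree $k$, at least up to a constant factor. It does not, and the second part of Question \ref{ques:main} has a negative answer.

\begin{theo}\label{theo:counter}
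For every $k\geq2$ and $\varepsilon>0$ there is a factor map $X\to Y$ of degree $k$ between aperiodic primitive substitutive subshifts such that $\rk(X)\leq(2+\varepsilon)\rk(Y)$.
\end{theo}

We deduce Theorems \ref{theo:general} and \ref{theo:open} from a statement about bi-infinite words with several factorizations (Proposition \ref{prop:defect}). It is a cumulative defect theorem, of the kind studied by Karhum\"aki and Ma\v{n}uch \cite{KM}. Its proof counts linear relations among Fox derivatives over a division ring. This approach comes from the work of Antol\'in and Jaikin-Zapirain \cite{AJ,Jai} on inert subgroups of free groups. We need Jaikin-Zapirain's rigidity theorem \cite{Jai} in every positive characteristic, and we give a short proof that is valid over any field.

Let $c_k$ be the infimum of $\rk(X)/\rk(Y)$ over all factor maps of degree $k$ as in Theorem \ref{theo:esp}. The results above give $c_1=1$, $c_2=3/2$ and $3/2\leq c_k\leq 2$ for $k\geq3$, whereas the infimum over $k$-to-1 maps is $(k+1)/2$. We have not been able to determine the remaining constants.

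\begin{ques}
Is $c_k=2$ for every $k\geq3$?
\end{ques}

\subsection{Organization}
Section \ref{sec:prelim} fixes notation and lists the results we quote. Section \ref{sec:words} contains a formula for the topological rank and the defect theorem. Theorems \ref{theo:general}, \ref{theo:open} and \ref{theo:sharp} are proved in Section \ref{sec:rank}, and Theorem \ref{theo:counter} in Section \ref{sec:large}. The rigidity theorem is proved in the Appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basics in topological dynamics}\label{subsec:top}
A \emph{factor map} $\pi\colon(X,T)\to(Y,T)$ is a continuous surjection that commutes with the homeomorphisms of the compact metric spaces $X$ and $Y$. The map $y\mapsto\pi^{-1}(y)$ is continuous for the Hausdorff metric at all points of a residual subset of $Y$ \cite{Aus}. If $\pi$ is open, it is continuous everywhere, so the invariant sets $\{y:\#\pi^{-1}(y)\geq j\}$ are open. Hence an open factor map of degree $k$ between minimal systems is $k$-to-1. Distal factor maps between minimal systems are open \cite{Aus}.

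\subsection{Basics in symbolic dynamics}

\subsubsection{$\cS$-adic subshifts}
We follow the terminology of \cite{Esp}. The shift is denoted by $T$ and the language of a subshift $X$ by $\cL(X)$. Morphisms are non-erasing unless stated otherwise. A morphism is \emph{$\ell$-proper} if the images of the letters have a common prefix and a common suffix of length $\ell$, \emph{proper} if it is $1$-proper, and \emph{positive} if the image of each letter contains all letters.

For a directive sequence $\boldsymbol\sigma=(\sigma_n\colon\cA_{n+1}^+\to\cA_n^+)_{n\in\N}$ we put $\sigma_{[n,N)}=\sigma_n\cdots\sigma_{N-1}$. Its $n$th level $X^{(n)}$ consists of the points of $\cA_n^\Z$ each of whose subwords occurs in some $\sigma_{[n,N)}(a)$, and $\boldsymbol\sigma$ \emph{generates} $X^{(0)}$. Its \emph{alphabet rank} is $\liminf\#\cA_n$. The sequence is \emph{proper} if every $\sigma_n$ is, \emph{everywhere growing} if $\min_a|\sigma_{[0,n)}(a)|\to\infty$, and \emph{primitive} if for each $n$ some $\sigma_{[n,N)}$ is positive. It is \emph{recognizable} if, for each $n$, every point of $X^{(0)}$ can be written in only one way as $T^j\sigma_{[0,n)}(x)$ with $x\in X^{(n)}$ and $0\leq j<|\sigma_{[0,n)}(x_0)|$. A substitution is identified with a constant directive sequence.

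\begin{theo}\label{theo:quoted}
Let $X$ be an aperiodic minimal subshift.
\begin{enumerate}[(i)]
\item If $\rk(X)=K<\infty$, then $X$ is generated by a proper, primitive and recognizable directive sequence of alphabet rank at most $K$ \cite{DDMP}.
\item If $X$ is generated by an everywhere growing directive sequence of alphabet rank $K<\infty$, then $\rk(X)<\infty$. If the sequence is also proper, then $\rk(X)\leq K$ \cite[Corollaries 1.4 and 4.7]{Esp}.
\item A primitive substitution generating $X$ is recognizable \cite{Mos,BSTY}.
\end{enumerate}
\end{theo}

\subsubsection{Factorizations and codings}
A \emph{factorization} of $z\in\cB^\Z$ over a finite set $\cW\subseteq\cB^+$ is an increasing sequence $(t_n)_{n\in\Z}$ of integers, called \emph{cuts}, with $z_{[t_n,t_{n+1})}\in\cW$ for all $n$. The \emph{combinatorial rank} $\crk(Z)$ of a subshift $Z$ is the least cardinality of a set over which all its points are factorizable. The points factorizable over $\cW$ form a subshift, so for minimal $Z$ it is enough to test one point. This gives:

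\begin{lem}\label{lem:monotone}
If a possibly erasing morphism sends a point of a subshift $Z$ to a point of a minimal subshift $Z'$, then $\crk(Z')\leq\crk(Z)$.
\end{lem}

A minimal subshift $Z$ is aperiodic if and only if $\crk(Z)\geq2$. We will use the defect theorem for bi-infinite words.

\begin{theo}[\cite{KMP}]\label{theo:kmp}
If a non-periodic bi-infinite word has two different factorizations over a finite set $\cW$, then $\cW\subseteq\cC^+$ for a set of words $\cC$ with $\#\cC<\#\cW$.
\end{theo}

Let $X$ be a minimal subshift, $V\subseteq X$ a non-empty clopen set with first return map $T_V$, and $f$ a continuous map from $V$ to an alphabet. The \emph{code} of $x\in V$ is $(f(T_V^nx))_{n\in\Z}$. The codes form a minimal subshift, which we call a \emph{coding} of $X$. We write $X^{[\ell]}$ for the coding given by $V=X$ and $f(x)=x_{[-\ell,\ell]}$. The levels of a recognizable directive sequence generating $X$ are codings of $X$.

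\subsection{Basics in free groups}\label{subsec:free}
Let $\F$ be a field, $F$ the free group on an alphabet $\cB$, and $R=\F[F]$. Fix a bi-invariant total order on $F$. The series $\sum_{g\in F}a_gg$ with $a_g\in\F$ and well-ordered support form a division ring $D\supseteq R$ \cite{Neu}. All vector spaces over $D$ are left vector spaces.

Let $(\mathbf e_b)_{b\in\cB}$ be the standard basis of $D^\cB$. The \emph{Fox gradient} \cite{Fox} is the map $\partial\colon F\to R^\cB\subseteq D^\cB$ determined by $\partial b=\mathbf e_b$ and $\partial(gh)=\partial g+g\,\partial h$. The linear form $\mathbf e_b\mapsto b-1$ sends $\partial g$ to $g-1$. For a finite set $S\subseteq F$, let $\rho(S)$ be the dimension of the $D$-span of $\partial S$.

\begin{theo}\label{theo:closure}
Every finite set $S\subseteq F$ is contained in a subgroup $H$ of rank at most $\rho(S)$ such that each non-trivial element of $F$ fixes at most one coset $gH$.
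\end{theo}

For $\F=\mathbb Q$ and $\F=\F_2$ this follows from the work of Jaikin-Zapirain \cite{Jai}. We know of no reference in odd characteristic, so a proof is given in the Appendix. The next observation is a simple case of the twisting argument of Kielak and Sun \cite{KS}.

\begin{lem}\label{lem:twist}
Let $P\colon F\to\mathrm{GL}_k(\F)$ be a homomorphism, and define $\Theta\colon D\to\mathrm M_k(D)$ by $\Theta(\sum a_gg)=\sum a_gP(g)g$. Applying $\Theta$ to the entries of a matrix of rank $\rho$ over $D$ gives a matrix of rank at least $k\rho$.
\end{lem}
\begin{proof}
The matrix has an invertible $\rho\times\rho$ submatrix. Since $\Theta$ is a unital ring homomorphism, the image of this submatrix is invertible.
\end{proof}

\section{Combinatorics on words lemmas}\label{sec:words}

We first express the topological rank through combinatorial ranks of codings. We then prove the inequality between combinatorial ranks on which Theorems \ref{theo:general} and \ref{theo:open} rest.

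\subsection{A formula for the topological rank}

\begin{prop}\label{prop:formula}
Let $X$ be an aperiodic minimal subshift of finite topological rank. Then $\crk(Z)\leq\rk(X)$ for every coding $Z$ of $X$, and $\crk(X^{[\ell]})=\rk(X)$ for some $\ell$.
\end{prop}
\begin{proof}
Let $\boldsymbol\sigma$ be given by Theorem \ref{theo:quoted}(i), and put $c=\sup_\ell\crk(X^{[\ell]})$. Given $\ell$, the morphism $\sigma_{[0,n)}$ is $\ell$-proper for large $n$. The windows of radius $\ell$ centered in a block $\sigma_{[0,n)}(x_t)$ of $\sigma_{[0,n)}(x)$ then depend only on $x_t$. So $\crk(X^{[\ell]})\leq\#\cA_n$, and $c\leq\rk(X)$. Every coding $Z$ is the image of some $X^{[\ell]}$ under a possibly erasing morphism, so $\crk(Z)\leq c$. It remains to show that $\rk(X)\leq c$.

Fix $n\geq1$ and a set $\cC$ of least cardinality over which $X^{(n)}$ is factorizable. Then $\#\cC\leq c$ and $\cC\subseteq\cL(X^{(n)})$. Regard $\cC$ as an alphabet, with its natural morphism $\phi\colon\cC^+\to\cA_n^+$, and let $L$ be the length of its longest word. By Theorem \ref{theo:kmp}, each $x\in X^{(n)}$ has a unique factorization over $\cC$. By compactness, there is $m$ such that $x_{[t-m,t+m]}$ determines whether $t$ is a cut.

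Choose $N>n$ such that $\sigma_{[n,N)}$ is $(m+L)$-proper. In a point of $\sigma_{[n,N)}(X^{(N)})$, the first cut at or after the beginning of a block lies at a distance $j<L$ that does not depend on the block. Let $p$ be the common prefix of length $j$ of the blocks. Then there is a morphism $\psi\colon\cA_N^+\to\cC^+$ with
\[
\phi\psi(a)=p^{-1}\sigma_{[n,N)}(a)\,p\qquad\text{for all }a\in\cA_N .
\]
Thus $\phi\psi$ maps $\cL(X^{(N)})$ into $\cL(X^{(n)})$ and has the same incidence matrix as $\sigma_{[n,N)}$.

Carry out this construction along $1\leq n_1<N_1<n_2<N_2<\cdots$. The sequence
\[
(\sigma_{[0,n_1)}\phi_1,\ \psi_1\sigma_{[N_1,n_2)}\phi_2,\ \psi_2\sigma_{[N_2,n_3)}\phi_3,\ \dots)
\]
is proper, everywhere growing and of alphabet rank at most $c$. It generates a non-empty subshift of $X$, hence $X$ itself. Theorem \ref{theo:quoted}(ii) gives $\rk(X)\leq c$.
\end{proof}

\subsection{A defect theorem for colored words}
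We write $[k]=\{1,\dots,k\}$ and call the second coordinate of a letter of $\cB\times[k]$ its \emph{color}. Erasing the colors of a word $w$ gives a word $\bar w$ over $\cB$.

\begin{defi}
A \emph{$k$-coloring} of $z\in\cB^\Z$ is a family $x^1,\dots,x^k\in(\cB\times[k])^\Z$ of the form $x^i_t=(z_t,\kappa_t(i))$, where each $\kappa_t$ is a permutation of $[k]$. It is \emph{flat} if there are permutations $(\alpha_b)_{b\in\cB}$ such that $\kappa_{t+1}=\alpha_{z_t}\circ\kappa_t$ for all $t$.
\end{defi}

\begin{prop}\label{prop:defect}
Let $Z\subseteq\cB^\Z$ be an aperiodic minimal subshift, $c=\crk(Z)$ and $k\geq2$. Suppose that some $z\in Z$ has a $k$-coloring whose members are all factorizable over a finite set $\cW\subseteq(\cB\times[k])^+$. Then $\#\cW\geq c+\lceil c/2\rceil$. If the coloring is flat, then $\#\cW\geq c+(k-1)\lceil c/2\rceil$.
\end{prop}
\begin{proof}
We argue by induction on the total length $\sum_{w\in\cW}|w|$, allowing the alphabet to vary.

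Consider the directed graph made of a vertex $o$ and, for each $w\in\cW$, a closed path $p_w$ at $o$ with edges $(w,0),\dots,(w,|w|-1)$. These paths meet only at $o$. Let $\cE$ be the set of edges. The edge $(w,j)$ receives a label in $\cB$ and a color from the letter $w_j$, and $\lab(\gamma)\in\cB^+$ denotes the label of a path $\gamma$. A factorization of $x^i$ is a bi-infinite path $(e^i_t)_{t\in\Z}$. Put $\omega_t=(e_t^1,\dots,e_t^k)$.

Every point in the orbit closure of $\omega$ describes a coloring of a point of $Z$ with the same properties. So we may assume that $\omega$ is uniformly recurrent. We may also assume that $\kappa_0$ is the identity, that all words of $\cW$ are used and that all letters of $\cB$ occur in $z$.

Cut $\omega$ at the times $t$ with $\omega_t=\omega_0$. Only finitely many blocks appear. The $n$th of them consists of $k$ closed paths $\gamma_n^1,\dots,\gamma_n^k$ with a common label $u_n$. The path $\gamma_n^i$ starts with the edge $e_0^i$, whose initial vertex we call $v_i$.

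We use the notation of Subsection \ref{subsec:free} with a field $\F$ whose characteristic divides $k$. Put $\rho=\rho(\{u_n\}_n)$ and $\bar\cW=\{\bar w:w\in\cW\}$.

\begin{claim}\label{claim:graph}
$\rho-1\geq\lceil c/2\rceil$.
\end{claim}
\begin{claimproof}
By Theorem \ref{theo:closure}, the words $u_n$ lie in a subgroup $H$ of rank at most $\rho$. In the Schreier graph of $H$, each $u_n$ labels a closed directed path at the base vertex. The union $\Gamma$ of these paths is finite and strongly connected, and its fundamental group is a free factor of $H$. Hence the out-degrees in $\Gamma$ satisfy $\sum_v(\deg v-1)\leq\rho-1$.

The aperiodic word $z$ labels a path in $\Gamma$, so $\Gamma$ is not a cycle. Therefore every directed cycle meets a vertex of out-degree at least $2$. Cutting the path at these vertices gives a factorization of $z$ in which each piece is determined by its first edge. Thus
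\[
c\leq\sum_{\deg v\geq2}\deg v\leq2\sum_v(\deg v-1)\leq2(\rho-1).
\]
\end{claimproof}

\begin{claim}\label{claim:relations}
$\#\cW-\rho(\bar\cW)\geq\rho-1$. In the flat case, $\#\cW-\rho(\bar\cW)\geq(k-1)(\rho-1)$.
\end{claim}
\begin{claimproof}
To a path $\gamma=e_1\cdots e_m$ we associate the vector
\[
[\gamma]=\sum_{j=1}^m\lab(e_1\cdots e_{j-1})\,e_j\in D^\cE .
\]
Define linear maps $\lambda$ and $\beta$ on $D^\cE$ as follows. For an edge $e$ from $v$ to $v'$ with label $b$, let $\lambda(e)=\mathbf e_b\in D^\cB$, and let $\beta(e)=bv'-v$ in the $D$-space whose basis is the set of vertices. Then $\lambda[\gamma]=\partial\lab(\gamma)$ and $\beta[\gamma_n^i]=(u_n-1)v_i$.

Suppose that $\beta(\xi)=0$. At the vertices other than $o$ this reads $\xi_{(w,j+1)}=\xi_{(w,j)}\bar w_j$, so $\xi=\sum_w\xi_{(w,0)}[p_w]$. The span of the vectors $[p_w]$ has dimension $\#\cW$, and its image under $\lambda$ has dimension $\rho(\bar\cW)$. Therefore
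\begin{equation}\label{eq:nullity}
\dim(\ker\lambda\cap\ker\beta)\leq\#\cW-\rho(\bar\cW).
\end{equation}

Let $\theta_n=\sum_i[\gamma_n^i]$. By the choice of the field, $\lambda(\theta_n)=k\,\partial u_n=0$. At each time exactly one of the $k$ paths has color $1$. So keeping only the edges of color $1$ and then applying $\lambda$ sends $\theta_n$ to $\partial u_n$. Hence the $\theta_n$ span a subspace of $\ker\lambda$ of dimension at least $\rho$. Its image under $\beta$ is spanned by $\sum_iv_i$. The left side of \eqref{eq:nullity} is thus at least $\rho-1$.

Now assume that the coloring is flat, and let $E$ be the span of all the $[\gamma_n^i]$. Let $P\colon F\to\mathrm{GL}_k(\F)$ send $b$ to the permutation matrix with ones in the positions $(i,\alpha_b(i))$. After reading a proper prefix $g$ of $u_n$, the path $\gamma_n^i$ continues with the color $j$ for which $P(g)_{ij}=1$. So the coordinates of $[\gamma_n^i]$ on the edges with label $b$ and color $j$ add up to $\Theta((\partial u_n)_b)_{ij}$. Lemma \ref{lem:twist} gives $\dim E\geq k\rho$. As $\dim\lambda(E)=\rho$, we get $\dim(E\cap\ker\lambda)\geq(k-1)\rho$.

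Let $\xi=\sum a_{n,i}[\gamma_n^i]$ belong to $\ker\lambda$. Applying the form $\mathbf e_b\mapsto b-1$ to $\lambda(\xi)$ gives $\sum a_{n,i}(u_n-1)=0$. Hence $\beta(\xi)=\sum a_{n,i}(u_n-1)(v_i-v_1)$, which lies in a fixed space of dimension at most $k-1$. The left side of \eqref{eq:nullity} is thus at least $(k-1)(\rho-1)$.
\end{claimproof}

If $\rho(\bar\cW)\geq\#\cB$, the two claims finish the proof, because $\#\cB\geq c$. So assume that $\rho(\bar\cW)<\#\cB$. Theorem \ref{theo:closure}, applied to $\bar\cW$, then gives a subgroup $H\neq F$. We use it to shorten the words of $\cW$.

Define $g_t\in F$ by $g_0=1$ and $g_{t+1}=g_tz_t$. Since $\bar\cW\subseteq H$, the coset $g_tH$ takes a single value $Q_i$ on the cuts of $x^i$. Choose $t>0$ with $\omega_t=\omega_0$, and let $s$ be the first positive cut of $x^i$. As $e^i_t=e^i_0$, the integer $t+s$ is also a cut of $x^i$, and $g_{t+s}=g_tg_s$. So the element $g_t\neq1$ fixes every $Q_i$, and therefore $Q_1=\dots=Q_k$.

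It follows that $\Lambda=\{t:g_tH=Q_1\}$ contains the cuts of all the $x^i$. If $e_t^i=(w,j)$, then $t-j\in\Lambda$, and so
\begin{equation}\label{eq:local}
t\in\Lambda\quad\text{if and only if}\quad\bar w_{[0,j)}\in H .
\end{equation}
Moreover $\Lambda\neq\Z$, since otherwise every letter would belong to $H$.

Cut $z$ at $\Lambda$ and regard the finitely many pieces as the letters of a new alphabet $\cB'$. By \eqref{eq:local}, the resulting word $z'$ is uniformly recurrent. Its orbit closure $Z'$ satisfies $\crk(Z')\geq c$ by Lemma \ref{lem:monotone}, and in particular is aperiodic. Cut each $x^i$ at $\Lambda$ as well, and give each piece the color of its first letter. This is a $k$-coloring of $z'$. It is flat if the original one is, as one sees by composing the $\alpha_b$ along each piece.

By \eqref{eq:local}, all occurrences of a word $w\in\cW$ in the factorizations are cut in the same way, and so give a single word $w'$ over $\cB'\times[k]$. The new coloring is factorizable over $\{w':w\in\cW\}$. This set has smaller total length because $\Lambda\neq\Z$. The induction hypothesis and $\crk(Z')\geq c$ give the result.
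\end{proof}

\section{Rank of symbolic factors}\label{sec:rank}

\subsection{The lower bounds}
A generic fiber of a factor map gives a coloring of a suitable coding. This reduces Theorems \ref{theo:general} and \ref{theo:open} to the previous section.

\begin{proof}[Proof of Theorems \ref{theo:general} and \ref{theo:open}]
Let $k$ be the degree of $\pi$. By Theorem \ref{theo:esp}, $r$ is finite and we may assume that $k\geq2$. By Proposition \ref{prop:formula}, there is $\ell$ with $\crk(Y^{[\ell]})=r$; in particular $r\geq2$.

Choose a continuity point $y$ of $\pi^{-1}$ with exactly $k$ preimages, and a continuous map $\chi\colon X\to[k]$ that is bijective on $\pi^{-1}(y)$. By continuity, $y$ has a clopen neighborhood $V$ such that $\chi$ takes all $k$ values on every fiber over $V$. Let $n(\cdot)$ be the first return time to $V$. Choose a continuous map $f$ from $V$ to an alphabet $\cB$ such that $f(y')$ determines the word $y'_{[-\ell,n(y')+\ell)}$.

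Let $Z$ be the coding of $Y$ given by $(V,f)$. A morphism sends its points into $Y^{[\ell]}$, so $\crk(Z)\geq r$ and $Z$ is aperiodic. Let $\tilde Z$ be the coding of $X$ given by $\pi^{-1}(V)$ and $x\mapsto(f(\pi x),\chi(x))$. By Proposition \ref{prop:formula}, $\tilde Z$ is factorizable over a set of at most $K$ words.

Whenever $T^ty\in V$, the fiber over $T^ty$ has exactly $k$ points, so $\chi$ is bijective on it. Hence the codes of the $k$ points of $\pi^{-1}(y)$ form a $k$-coloring of the code of $y$. Proposition \ref{prop:defect} gives $K\geq r+\lceil r/2\rceil$.

Suppose now that $\pi$ is $k$-to-1. Then $\chi$ is bijective on every fiber over $V$. So $\pi$ maps the compact set $\pi^{-1}(V)\cap\chi^{-1}(j)$ homeomorphically onto $V$; let $s_j$ be the inverse map. The permutation $j\mapsto\chi(T^{n(y')}s_j(y'))$ depends continuously on $y'\in V$, and we may choose $f$ so that $f(y')$ determines it as well. The coloring is then flat, and Proposition \ref{prop:defect} gives $K\geq r+(k-1)\lceil r/2\rceil$.
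\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:powers}]
We view $(Y,T^k)$ as a subshift whose letters are the words of length $k$ in $\cL(Y)$, and we may assume that its rank is finite. Let $X=Y\times\Z/k\Z$ with the map $(y,j)\mapsto(Ty,j+1)$. It is minimal because $(Y,T^k)$ is, and it is a $k$-to-1 extension of $Y$. Take a directive sequence for $(Y,T^k)$ as in Theorem \ref{theo:quoted}(i), and compose its first morphism with
\[
w\mapsto(w_0,0)(w_1,1)\cdots(w_{k-1},k-1).
\]
The result is proper, everywhere growing and generates $X$. By Theorems \ref{theo:quoted}(ii) and \ref{theo:open},
\begin{equation}\label{eq:powers}
\rk(Y,T^k)\geq\rk(X)\geq r+(k-1)\lceil r/2\rceil.
\end{equation}
\end{proof}

\subsection{Optimality}
Fix $r\geq2$ and $k\geq1$, and put $q=\lfloor r/2\rfloor$ and $h=\lceil r/2\rceil$. We use the alphabet $\cA=\{a_1,\dots,a_q,s_1,\dots,s_h\}$ and call the $s_i$ \emph{separators}. A \emph{round} is a word
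\[
a_1^{j_1}s_1\,a_2^{j_2}s_2\cdots a_{q-1}^{j_{q-1}}s_{q-1}\,a_q^{j_q}s,\qquad s\in\{s_q,s_h\}.
\]
Choose a substitution $\tau$ on $\cA$ with the following properties.
\begin{enumerate}[(a)]
\item Each $\tau(b)$ is a concatenation of $r(r^2+2)$ rounds. Their last letters alternate between $s_q$ and $s_h$, and the final one is $s_q$.
\item The exponents in all these rounds, over all $b\in\cA$, are pairwise distinct and at least $k$.
\item $|\tau(b)|\equiv1\pmod k$ for all $b$.
\end{enumerate}
Then $\tau$ is positive and $k$-proper. Let $Y$ be the minimal subshift it generates.

\begin{lem}\label{lem:runs}
$\crk(Y)\geq r$.
\end{lem}
\begin{proof}
Suppose not. Among the sets with fewer than $r$ words over which $Y$ is factorizable, let $\cC$ have least total length. Fix $y'\in Y$ and a factorization of $y=\tau(y')$ over $\cC$.

A \emph{run} is a maximal block $a_i^j$ of $y$. By (b), its length determines the word $\tau(b)$ in which it lies and its position there. A run is \emph{inner} in a word if the word contains it together with the two adjacent separators. For each word of $\cC$ with at least two separators, mark the length of its first inner run. Fewer than $r$ lengths are marked. So each $\tau(b)$ contains a group of $r^2+2$ consecutive rounds with no run of marked length. Let $j(b)$ be the length of the first run of this group.

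We show that every run of length $j(b)$ in $y$ is inner in a word of the factorization. Otherwise there is a cut inside this run or at one of its ends. Consider the words of the factorization that start between this cut and the last letter of round $r^2+1$ of the group, both included. Each of them has at most one separator, since otherwise its first inner run would belong to the group. These words cover the rounds $2,\dots,r^2+1$ and the separator preceding them. In particular, each $s_i$ is the only separator of some word of $\cC$.

If $\cC$ contained no power of $a_i$, the length of each run of $a_i$ in these rounds would be determined by the two words of $\cC$ that contain the adjacent separators. This is impossible, as there are $r^2$ different lengths and at most $(r-1)^2$ pairs of words. Hence $\#\cC\geq h+q=r$, a contradiction. So all runs of length $j(b)$ are inner.

For $w\in\cC$, let $\phi(w)$ be the word obtained by reading $w$ and writing $b$ at each inner run of length $j(b)$. By what we have shown, $y'$ is factorizable over the non-empty words $\phi(w)$. Since $|\phi(w)|<|w|$, this contradicts the choice of $\cC$.
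\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:sharp}]
By Lemma \ref{lem:runs}, $Y$ is aperiodic. Theorem \ref{theo:quoted}(ii) and Proposition \ref{prop:formula} then give $\rk(Y)=r$.

If $(Y,T^k)$ were not minimal, there would be a prime $p$ dividing $k$ and a continuous $f\colon Y\to\Z/p\Z$ with $f\circ T=f+1$. As $\tau$ is proper, $f$ is constant on $\tau^n(Y)$ for large $n$. Then $p$ divides every $|\tau^n(b)|$, contrary to (c). So $(Y,T^k)$ is minimal.

Let $\cL_k$ be the set of words of length $k$ in $\cL(Y)$. By (b), such a word is either some $a_i^k$, or contains exactly one separator and is determined by that separator and its position. Thus
\[
\#\cL_k\leq q+kh=r+(k-1)\lceil r/2\rceil.
\]
For $w\in\cL_k$, the length of $\tau(w)$ is divisible by $k$. Cutting $\tau(w)$ into blocks of length $k$ defines a substitution on $\cL_k$. It is everywhere growing, it is proper because $\tau$ is $k$-proper, and by minimality it generates $(Y,T^k)$. So $\rk(Y,T^k)\leq\#\cL_k$, and both inequalities in \eqref{eq:powers} are equalities for $X=Y\times\Z/k\Z$.
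\end{proof}

\section{Symbolic factors of large degree}\label{sec:large}

In this section we prove Theorem \ref{theo:counter}. We construct $J$ independent words over at most $J+1$ letters, and $k$ colored copies of each word. All copies but one are spelled with a few long prefixes and suffixes and with one shared set of single letters, which the copies use at different times. The remaining copy supplies the missing colors and costs $J$ further words. Subsection \ref{subsec:graphs} provides the graph that organizes the overlaps, Subsection \ref{subsec:overlap} the words, and Subsection \ref{subsec:proof} the subshifts.

\subsection{Graphs with acyclic cuts}\label{subsec:graphs}
For a set $I$ of vertices of a graph, $\bd(I)$ denotes the set of endpoints of the edges between $I$ and its complement.

\begin{lem}\label{lem:graph}
For all $d,m\geq1$ there is a finite simple $d$-regular bipartite graph with a linear order on its vertices such that, for every initial segment $I$, the vertices at distance at most $m$ from $\bd(I)$ induce a forest.
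\end{lem}

The graph is built by repeated doubling, in the spirit of the amalgamation method of Ne\v{s}et\v{r}il and R\"odl \cite{NR}. The main point is that the process can be made to stop.

\begin{proof}
Put $\Delta=2m+2$. A \emph{configuration} is a finite set $U$ with a pseudometric $\delta$ taking values in $\{0,\dots,\Delta\}$. For $p\in U$, the \emph{double} $U_p$ consists of two copies of $U\setminus\{p\}$. Distances within a copy are unchanged, and the distance from $x$ in one copy to $y$ in the other is
\[
\min\{\delta(x,p)+1+\delta(p,y),\,\Delta\}.
\]
Only the empty configuration has \emph{depth} $0$. A configuration has \emph{depth at most $n+1$} if it can be partitioned into parts at mutual distance $\Delta$, each part $P$ having a point $p$ such that $P_p$ has depth at most $n$. By induction, depth at most $n$ implies depth at most $n+1$.

\begin{claim}\label{claim:depth}
Every configuration has finite depth.
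\end{claim}
\begin{claimproof}
For $0\leq\theta\leq\Delta$, consider the statement
\begin{enumerate}
\item[$(*_\theta)$] if $U=U'\sqcup U''$, where $U'$ and $U''$ have finite depth and are at distance at least $\theta$, then $U$ has finite depth.
\end{enumerate}
Singletons have depth $1$, so it is enough to prove $(*_0)$. The statement $(*_\Delta)$ follows from the definition. We assume $(*_{\theta+1})$ and prove $(*_\theta)$ by induction on the depth of $U'$. The case of depth $0$ is trivial.

Let $U'$ have depth at most $n+1$. We can add its parts to $U''$ one at a time, since each part is at distance at least $\theta$ from what has been assembled before. So we may assume that $U'_p$ has depth at most $n$ for some $p\in U'$. Now $U_p$ is the union of $U'_p$ and two copies of $U''$. These copies are at distance at least $\min\{2\theta+1,\Delta\}\geq\theta+1$, so their union has finite depth by $(*_{\theta+1})$. This union is at distance at least $\theta$ from $U'_p$. By the induction on the depth, $U_p$ has finite depth, and hence so does $U$.
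\end{claimproof}

We consider finite simple bipartite ordered graphs $G$ with a set $U$ of \emph{stubs}, each attached to a vertex. The graph distance, truncated at $\Delta$, makes $U$ a configuration. We maintain two properties:
\begin{enumerate}[(a)]
\item at each vertex, the degree plus the number of stubs is $d$;
\item for every initial segment $I$, including the empty one, the vertices at distance at most $m$ from $\bd(I)\cup U$ induce a forest.
\end{enumerate}
We start with one vertex carrying $d$ stubs. By Claim \ref{claim:depth}, it is enough to show that the depth of $U$ can be lowered as long as $U$ is non-empty.

Let $U$ have depth at most $n+1$, and choose parts and points as in the definition. Take two copies $G_0,G_1$ of $G$, with $G_0$ before $G_1$ in the order. Replace the two copies of each chosen stub by an edge joining their vertices. The new graph $G'$ is simple and bipartite and satisfies (a). Distances within a copy are unchanged, and a shortest path between the copies can be taken to use only one new edge. So the new configuration $U'$ is the union of the doubles of the parts, at mutual distance $\Delta$. It has depth at most $n$.

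We check (b). An initial segment $I'$ of $G'$ contains or avoids one of the copies, say $G_{1-\epsilon}$, and meets $G_\epsilon$ in an initial segment $I$. Let $N_\epsilon$ be the $m$-neighborhood of $\bd(I)\cup U$ in $G_\epsilon$, and $N_{1-\epsilon}$ the $m$-neighborhood of $U$ in $G_{1-\epsilon}$. Both induce forests. The endpoints of the new edges carried stubs of $U$, so the $m$-neighborhood of $\bd(I')\cup U'$ in $G'$ is contained in $N_0\cup N_1$.

Two stubs of $U$ in the same component of $N_{1-\epsilon}$ are joined by a chain of stubs with consecutive distances at most $2m+1<\Delta$, so they belong to the same part. Hence each component of $N_{1-\epsilon}$ meets at most one new edge. Therefore $N_0\cup N_1$ induces a forest in $G'$.
\end{proof}

\subsection{Independent words with long overlaps}\label{subsec:overlap}
Fix $k\geq2$ and $d\geq2$, and put $s=k-1$. Let $G$ be given by Lemma \ref{lem:graph} with $m=2s+1$. We identify its vertices, in order, with $1,\dots,n$. It has $J=nd/2\geq d$ edges. We write each edge as $uv$, with $u$ in the first class of the bipartition and $v$ in the second.

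Let $\mu_j(x)$ be the least vertex at distance at most $j$ from $x$. Put $Q=4s+2$, $N=Qn$ and
\[
M_j(x)=Q\mu_j(x)-2j\in[2,N-2],\qquad1\leq j\leq2s .
\]
If $x$ and $x'$ are adjacent, then $\mu_{j+1}(x)\leq\mu_j(x')$, so $M_{j+1}(x)\leq M_j(x')-2$. Hence, for an edge $e=uv$, the intervals
\[
S_i(e)=[M_{2i}(u),M_{2i-1}(v)),\qquad1\leq i\leq s,
\]
are pairwise disjoint, have length at least $2$, and lie in $I(e)=[M_{2s}(u),M_1(v))$. For $1\leq t\leq N$, let $G_t$ be the spanning subgraph formed by the edges $e$ with $t\in I(e)$.

\begin{lem}\label{lem:forest}
Every $G_t$ is a forest. If $G_{t-1}\not\subseteq G_t$, then $G_t\subseteq G_{t-1}$.
\end{lem}
\begin{proof}
Let $a=\lceil t/Q\rceil$ and let $uv$ be an edge of $G_t$. Then $\mu_{2s}(u)\leq a\leq\mu_1(v)\leq\min(u,v)$. Take a path of length at most $2s$ from the vertex $\mu_{2s}(u)$ to $u$, and follow it by $uv$. It starts in $[1,a]$ and contains the vertex $\max(u,v)>a$, so it meets $\bd([1,a])$. Thus $u$ and $v$ are within distance $m$ of $\bd([1,a])$, and $G_t$ is a forest by Lemma \ref{lem:graph}. For the second assertion, note that edges appear at times $t\equiv2$ and disappear at times $t\equiv-2\pmod Q$, and that $Q\geq6$.
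\end{proof}

For a vertex $x$, let $[x]_t$ be the pair formed by $t$ and the component of $x$ in $G_t$. We regard these pairs as letters and put $W_x=[x]_1\cdots[x]_N$. For $e=uv$, the words $W_u$ and $W_v$ agree on $I(e)$. Let $w_e$ be the word of length $N$ that agrees with $W_u$ up to the end of $I(e)$, and with $W_v$ from the beginning of $I(e)$ on. We write $\ab(w)$ for the real vector that counts the occurrences of each letter in $w$.

\begin{lem}\label{lem:independent}
The $J$ vectors $\ab(w_e)$ are linearly independent.
\end{lem}
\begin{proof}
Suppose that $\sum_ea_e\ab(w_e)=0$ with some $a_e\neq0$. Since $G_1$ has no edges, the letters in position $1$ give $\sum_va_{uv}=0$ for each $u$ in the first class. Hence $\sum_{uv}a_{uv}\ab(W_u)=0$. Subtracting the two relations, we get for every $t$
\[
\sum_{uv\,:\,M_1(v)\leq t}a_{uv}\big([v]_t-[u]_t\big)=0 .
\]
Take the least $t$ for which this sum has a non-zero coefficient. The edges with a non-zero coefficient belong to $G_{t-1}$ and not to $G_t$. By Lemma \ref{lem:forest}, they still form a forest after the components of $G_t$ are contracted. So the corresponding vectors $[v]_t-[u]_t$ are independent, a contradiction.
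\end{proof}

We keep $J$ letters on which these vectors remain independent, and identify all the other letters with each other. From now on the $w_e$ are words over an alphabet $\cB$ with $\#\cB\leq J+1$, each letter of which occurs in some $w_e$. The $J\times\#\cB$ matrix $A$ with rows $\ab(w_e)$ has rank $J$.

We now use the colors $0,\dots,s$. For $1\leq i\leq s$, let $w_e^i$ be $w_e$ with color $0$ on $S_i(e)$ and color $i$ elsewhere. Let $w_e^0$ be $w_e$ with color $i$ on $S_i(e)$ for each $i\geq1$, and color $0$ elsewhere. At each position, the words $w_e^0,\dots,w_e^s$ have $k$ different colors. Each $w_e^i$ begins and ends with color $i$.

\subsection{Proof of Theorem \ref{theo:counter}}\label{subsec:proof}
Fix an edge $e_0$ and a large integer $L$. For each $b\in\cB$, choose a finite sequence of edges $f_1,\dots,f_l$ that begins and ends with $e_0$ and contains each edge $e$ exactly $LA_{e,b}+2$ times. Define
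\[
\tau(b)=w_{f_1}\cdots w_{f_l},\qquad\tilde\tau(b,i)=w^i_{f_1}\cdots w^i_{f_l}.
\]
The substitution $\tau$ is positive. Every $\tilde\tau(b,i)$ contains the color $0$, and every $\tilde\tau(b,0)$ contains all colors. Moreover, every colored letter occurs in some $w_e^i$, hence in $\tilde\tau(b,i)$ for all $b$. So $\tilde\tau^3$ is positive. Let $Y$ and $X$ be the minimal subshifts generated by $\tau$ and $\tilde\tau$. Erasing the colors is a factor map $\pi\colon X\to Y$.

\begin{claim}\label{claim:Y}
$X$ and $Y$ are aperiodic and of finite topological rank, and $\rk(Y)\geq J$.
\end{claim}
\begin{claimproof}
By Theorem \ref{theo:quoted}(ii) and Proposition \ref{prop:formula}, it is enough to show that $\crk(Y)\geq J$. The vectors $\ab(\tau^j(w_e))$ are the rows of $B^jA$, where $B=LAA^{\mathsf T}+2A\mathbf 1$ and $\mathbf 1$ is the $\#\cB\times J$ matrix of ones. As $AA^{\mathsf T}$ is invertible, we can choose $L$ so that $\|B\eta\|\geq2\|\eta\|$ for all $\eta$.

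Suppose that $Y$ is factorizable over a set $\cC$ with $\#\cC<J$. Then some vector $\xi$ with $A\xi\neq0$ is orthogonal to $\ab(w)$ for all $w\in\cC$. Each word of $\cL(Y)$ is a concatenation of words of $\cC$, up to a prefix and a suffix of bounded length. So $\langle\ab(\cdot),\xi\rangle$ is bounded on $\cL(Y)$. But $B^jA\xi$ is unbounded, a contradiction.
\end{claimproof}

\begin{claim}\label{claim:degree}
The degree of $\pi$ is $k$.
\end{claim}
\begin{claimproof}
By induction on $j$, the $k$ words $\tilde\tau^j(b,i)$, $0\leq i\leq s$, project to $\tau^j(b)$ and have different colors at every position. By compactness, every fiber has at least $k$ points.

By Theorem \ref{theo:quoted}(iii), each $y\in Y$ has a unique decomposition into blocks $\tau^j(b)$ coming from a point of $Y$, and it depends continuously on $y$. For each $\ell$, the points for which one of these blocks, for some $j$, covers $[-\ell,\ell]$ form a dense open set. Let $y$ belong to all these sets. Any $x\in\pi^{-1}(y)$ has a decomposition into blocks $\tilde\tau^j(b,i)$ coming from a point of $X$, and it projects to the decomposition of $y$. So there are at most $k$ possibilities for $x_{[-\ell,\ell]}$, for every $\ell$. Thus $\#\pi^{-1}(y)=k$ on a residual set.
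\end{claimproof}

\begin{claim}\label{claim:X}
$\rk(X)\leq2J+sn+2k^2+1$.
\end{claim}
\begin{claimproof}
Let $X'$ be the coding of $X$ in which each letter is decorated with the colors of its two neighbors. Given $\ell$, for large $j$ the prefix and the suffix of length $\ell$ of $\tilde\tau^j(b,i)$ depend only on $i$. So the windows of radius $\ell$ centered in a block $\tilde\tau^j(x_t)$ of $\tilde\tau^j(x)$ are determined by the decorated letter at $t$. By Lemma \ref{lem:monotone}, $\crk(X^{[\ell]})\leq\crk(X')$. Hence $\rk(X)\leq\crk(X')$ by Proposition \ref{prop:formula}.

Take a point of $\tilde\tau(X)$. It is a concatenation of blocks $\tilde\tau(b,i)$, and hence of words $w_e^i$. We count the decorated words needed to factorize it. The first and the last word of a block $\tilde\tau(b,i)$ are equal to $w_{e_0}^i$, and only the color of the neighbor outside the block can vary. These give at most $2k^2$ decorated words. Every other $w_e^i$ has two neighbors of color $i$. Those with $i=0$ give at most $J$ words.

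For $i\geq1$ and $e=uv$, cut $w_e^i$ just after the first position of $S_i(e)$ and just before the last one. The left piece is the prefix of $W_u$ of length $M_{2i}(u)$, with colors $i,\dots,i,0$, and its right neighbor has color $0$. It therefore depends only on $(u,i)$. In the same way, the right piece depends only on $(v,i)$. These pieces give at most $sn$ words. The letters between the two pieces have color $0$, and so do their neighbors. They give at most $\#\cB\leq J+1$ words of length one.
\end{claimproof}

By Claims \ref{claim:Y}, \ref{claim:degree} and \ref{claim:X}, the map $\pi$ has degree $k$ and
\[
\frac{\rk(X)}{\rk(Y)}\leq2+\frac{2s+2k^2+1}{d},
\]
because $n=2J/d$ and $J\geq d$. Taking $d$ large proves Theorem \ref{theo:counter}.\qed

\section{Appendix}

We prove Theorem \ref{theo:closure}, with the notation of Subsection \ref{subsec:free}. The subgroup $H$ is the closure of $\langle S\rangle$ considered in \cite{Jai}. The argument given there uses subgroups of index two. We use instead a tensor square, as in the standard proof that group-like elements of a coalgebra are linearly independent.

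\subsection{Three facts about $R$}
The ring $R$ is a free ideal ring, and its embedding in its universal field of fractions preserves the inner rank \cite{Coh}. Lewin \cite{Lew} identified that field with the division ring generated by $R$ in $D$. Together these results say:

\begin{theo}[\cite{Coh,Lew}]\label{theo:lewin}
An $m\times n$ matrix over $R$ that has rank $\rho$ over $D$ is the product of an $m\times\rho$ matrix and a $\rho\times n$ matrix over $R$.
\end{theo}

The second fact is classical \cite{Fox}. If $H\leq F$ has basis $(h_i)$, then the kernel of $R\to\F[F/H]$ is a free left $R$-module with basis $(h_i-1)$. In particular, the $\F$-linear extension of $\partial$ restricts to an isomorphism of left $R$-modules from the augmentation ideal of $R$ onto $R^\cB$. The third fact is the following.

\begin{lem}\label{lem:tensor}
Let $V$ be a left $R$-module and $M$ a finite-dimensional $D$-space. Then $V\otimes_\F M$, with the diagonal action of $F$, embeds as an $R$-module in a $D$-space.
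\end{lem}
\begin{proof}
We may assume that $M=D$. The series $\sum_gv_gg$ with $v_g\in V$ and well-ordered support form a $D$-space under
\[
\Big(\sum_fa_ff\Big)\Big(\sum_gv_gg\Big)=\sum_{f,g}a_f(fv_g)\,fg .
\]
As for the product in $D$, each coefficient is a finite sum and the support is well-ordered. The map $v\otimes\sum a_gg\mapsto\sum(a_gv)g$ is $F$-equivariant. It is injective, as one sees by choosing an $\F$-basis of $V$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:closure}}
Let $E\subseteq D^\cB$ be the span of $\partial S$, and put $\rho=\dim E$, $M=D^\cB/E$ and $\delta(g)=\partial g+E$. The group $F$ acts $\F$-linearly on $V=\F\oplus M$ by
\[
g(a,x)=(a,\,gx+a\delta(g)).
\]
Let $v_0=(1,0)$ and let $H$ be its stabilizer. Then $S\subseteq H$, and the cosets $gH$ correspond to the points $gv_0=(1,\delta(g))$. If $g\neq1$ fixes $(1,x)$ and $(1,x')$, then $(g-1)(x-x')=0$, so $x=x'$. It remains to bound the rank of $H$.

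Let $\mathfrak a$ be the left ideal $\{\xi\in R:\xi v_0=0\}$. It consists of the elements $\xi$ of the augmentation ideal with $\partial\xi\in E$.

\begin{claim}\label{claim:factor}
Let $\xi_1,\dots,\xi_m\in\mathfrak a$ include all the elements $g-1$ with $g\in S$. Then $\xi_i=\sum_jP_{ij}q_j$ for some $q_1,\dots,q_\rho\in\mathfrak a$ and some matrix $P$ over $R$ whose rows corresponding to $S$ have rank $\rho$ over $D$.
\end{claim}
\begin{claimproof}
By Theorem \ref{theo:lewin}, the matrix with rows $\partial\xi_i$ is a product $PQ$ over $R$, where $Q$ has $\rho$ rows. The span of these rows contains $E$, so they form a basis of $E$. Let $q_j$ be the element of the augmentation ideal whose gradient is the $j$th row of $Q$. The last assertion holds because $\partial S$ spans $E$.
\end{claimproof}

\begin{claim}\label{claim:square}
The ideal $\mathfrak a$ annihilates $v_0\otimes v_0\in V\otimes_\F V$, for the diagonal action.
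\end{claim}
\begin{claimproof}
Apply Claim \ref{claim:factor} to a given $\xi\in\mathfrak a$ together with the elements $g-1$, $g\in S$. Put $y_j=q_j(v_0\otimes v_0)$. Projecting the second factor onto $\F$ gives an equivariant map $V\otimes V\to V$ with kernel $V\otimes M$. It sends $y_j$ to $q_jv_0=0$, so $y_j\in V\otimes M$.

Since $S$ fixes $v_0\otimes v_0$, we have $\sum_jP_{ij}y_j=0$ for the rows $i$ corresponding to $S$. These rows form a matrix with a left inverse over $D$. By Lemma \ref{lem:tensor}, all the $y_j$ vanish, and therefore $\xi(v_0\otimes v_0)=0$.
\end{claimproof}

We deduce that the orbit $Fv_0$ is linearly independent over $\F$. Suppose that $gv_0=\sum_ia_ig_iv_0$, where the vectors $g_iv_0$ are independent. Then $g-\sum_ia_ig_i\in\mathfrak a$, so Claim \ref{claim:square} gives
\[
\sum_{i,j}a_ia_j\,g_iv_0\otimes g_jv_0=\sum_ia_i\,g_iv_0\otimes g_iv_0 .
\]
Thus $a_ia_j=0$ for $i\neq j$. The first coordinate in $V$ gives $\sum_ia_i=1$, so $gv_0$ is one of the $g_iv_0$.

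It follows that $\mathfrak a$ is the kernel of $R\to\F[F/H]$. Hence it is free on the elements $h_i-1$, where $(h_i)$ is a basis of $H$. Suppose that this basis has at least $\rho+1$ elements. By Claim \ref{claim:factor}, $\rho+1$ of the $h_i-1$ are $R$-linear combinations of $\rho$ elements of $\mathfrak a$. Expanding the latter in the basis of $\mathfrak a$, we write the identity matrix of size $\rho+1$ as a product of a $(\rho+1)\times\rho$ matrix and a $\rho\times(\rho+1)$ matrix. This is impossible over the division ring $D$. Therefore $H$ has rank at most $\rho$.\qed

\end{document}
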